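\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle_J}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Sharp random weighted Sobolev inequalities]{Sharp constants and the limit law in random weighted Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hat H=-\Delta+V$ on $\R^d$, $d\geq2$, where $V$ is a confining polynomial. Robert and Thomann showed that the critical $L^\infty$ Sobolev norm of a random function with spectrum in a window of relative width $h^\delta$, $\delta<2/3$, is of order $|\log h|^{1/2}$. We extend this to every $\delta\leq1$ and to all sub-Gaussian coefficients. For $\delta<1$ and equal weights we find the exact constant and prove a Gumbel limit law. Both are independent of the eigenbasis and of the law of the coefficients, under a moment condition whose exponent is optimal. At $\delta=1$ universality can fail: for the harmonic oscillator, the constant is the Gaussian one in every Hermite basis if and only if the sub-Gaussian variance of the coefficients is at most $d/(d-1)$.
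\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
This paper is about the size in $L^\infty$ of random combinations of eigenfunctions of
$$\hat H=-\Delta+V\quad\text{in } L^2(\R^d),\qquad d\geq2 .$$
Two-sided bounds of order $|\log h|^{1/2}$ were proved by Burq and Lebeau \cite{BL} on compact manifolds, by Poiret, Robert and Thomann \cite{PRT} for $V=|x|^2$, and by Robert and Thomann \cite{RT} for polynomial potentials. The last two papers require the spectral window to be fairly wide, and they leave the constants undetermined. We remove the restriction, compute the constants and describe the fluctuations.
\medskip

{\bf Spectral setting.} As in \cite{RT}, we suppose that
\begin{enumerate}
\item[(A1)] $V=V_0+V_1\geq0$, where $V_0$ is a homogeneous polynomial of degree $2k\geq 2$, positive on $\R^d\setminus\{0\}$, and $V_1$ is a polynomial of lower degree.
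\end{enumerate}
Let $(\varphi_j)$ be any orthonormal basis with $\hat H\varphi_j=\lambda_j\varphi_j$. It may depend on $h$, and all our estimates are uniform in its choice. With $\hat H_{nor}=\hat H^{(k+1)/(2k)}$, the norm studied in \cite{RT} is
$$\|u\|_*:=\|u\|_{\mathcal W_k^{\frac d{2(k+1)},\infty}}=\big\|\hat H_{nor}^{\frac d{2(k+1)}}u\big\|_{L^\infty}=\|\hat H^{\frac d{4k}}u\|_{L^\infty}.$$
We consider windows $I_h=[a_h/h,b_h/h[$ such that, as $h\to0$,
\begin{equation}\label{window}
a_h\to a>0,\qquad b_h\to b\in[a,\infty[,\qquad D_h:=\frac{b_h-a_h}h\geq D_0 .
\end{equation}
Here $D_0=D_0(V,a,b)$ is a large constant, and $D_0=2$ if $V=|x|^2$. The windows of \cite{RT} are those with $D_h\geq Dh^{\delta-1}$, $0\leq\delta\leq1$, where $D$ is large if $\delta=1$. All of them satisfy \eqref{window}. Let $\Lambda_h$ index the eigenvalues of $\hat H_{nor}$ in $I_h$, and put
$$N=\#\Lambda_h,\qquad L=|\log h| .$$

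{\bf Stochastic setting.} Let $X,X_1,X_2,\dots$ be i.i.d.\ real or complex variables of law $\nu$, with $\E X=0$ and $\E|X|^2=1$. The law is \emph{sub-Gaussian} if $\E\,\e^{\eps|X|^2}<\infty$ for some $\eps>0$. This follows from the concentration of measure property assumed in \cite{RT}. We take weights such that
\begin{equation}\label{gamma}
\sum_{j\in\Lambda_h}|\gamma_j|^2=1,\qquad |\gamma_j|^2\leq K_0/N,
\end{equation}
and we write ${\bf P}_{\gamma,h}$ for the law of $u=v_\gamma/\|v_\gamma\|_{L^2}$, where $v_\gamma=\sum_{j\in\Lambda_h}\gamma_jX_j\varphi_j$. If $v_\gamma=0$, then $u$ is defined arbitrarily.

In the \emph{isotropic case} we write ${\bf P}_h$. By this we mean that $\gamma_j=N^{-1/2}$ and that
\begin{itemize}
\item either $X$ and the $\varphi_j$ are real, and we put $\beta=1$, $\K=\R$;
\item or $\E X^2=0$, and we put $\beta=2$, $\K=\C$.
\end{itemize}
For Gaussian $X$, ${\bf P}_h$ is the uniform measure on the real or complex unit sphere. We let $K=K(\nu)\geq1$ be the least number such that
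\begin{equation}\label{defK}
\E\,\e^{\Re(zX)}\leq \e^{K^2|z|^2/(2\beta)},\qquad z\in\K .
\end{equation}
For the Gaussian, symmetric Bernoulli and Steinhaus laws, $K=1$.

\subsection{Main results}
Conditions (A1), \eqref{window} and \eqref{gamma} are in force throughout.

\subsubsection{\bf The two-sided estimate for all windows}

\begin{theo}\label{thm1}
If $\nu$ is sub-Gaussian, there are $C_0,C_1,c_1>0$ such that, for small $h$,
$${\bf P}_{\gamma,h}\big[\,C_0L^{1/2}\leq\|u\|_*\leq C_1L^{1/2}\,\big]\geq1-h^{c_1}.$$
\end{theo}

The first main theorem of \cite{RT} gives the lower bound for $\delta<2/3$, under the further condition $|\gamma_j|^2\geq K_1/N$. That bound is proved there, as in \cite{PRT}, for complex Gaussian variables.

\subsubsection{\bf Sharp constants and the limit law}
Define
$$\sigma^2=\frac k{k+1}\Big(\int_{\R^d}(1-V_0)_+^{d/2}dx\Big)^{-1},\qquad c_V=\sigma\sqrt{2d/\beta},\qquad \kappa=\max\Big(1,K\sqrt{1-1/d}\Big).$$
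We put $\vartheta_h=0$ if $V=|x|^2$, and $\vartheta_h=1/D_h$ otherwise.

\begin{theo}\label{thm2}
Consider the isotropic case with $\nu$ sub-Gaussian. There is $C=C(V,a,b)$, and for every $\eta>0$ there is $c_1>0$, such that for small $h$
$${\bf P}_h\Big[(1-\eta-C\vartheta_h)\,c_V\leq\frac{\|u\|_*}{L^{1/2}}\leq(1+\eta+C\vartheta_h)\,\kappa\,c_V\Big]\geq1-h^{c_1}.$$
If $D_h/L\to\infty$, in particular if $\delta<1$, then $\kappa$ can be replaced by $1$.
\end{theo}

The constant $c_V$ depends neither on the window nor on $V_1$. The window appears at the next order. Let $J=[E_-,E_+[$, where $E_-=a_h^{2k/(k+1)}$ and $E_+=b_h^{2k/(k+1)}$. Let $\av{\cdot}$ be the mean over $J$ for the probability measure proportional to $E^{\frac d2+\frac d{2k}-1}dE$. Set
\begin{equation}\label{defM}
\mathcal M_h=\frac{(dL)^{\frac\beta2-1}}{\Gamma(\beta/2)}\Big(\frac L{\pi h^2}\Big)^{\frac d2}\int_{V_0<E_-}\big(\av E-V_0\big)^{\frac d2}\exp\Big(-\frac{d(d-2)}2\av{E^{-1}}LV_0\Big)dx .
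\end{equation}
If $V=|x|^2$ and $I_h$ contains only one distinct eigenvalue, then $|u|$ is even, and we divide $\mathcal M_h$ by $2$.

\begin{theo}\label{thm3}
Consider the isotropic case with $\nu$ sub-Gaussian. Suppose either that $D_h/L\to\infty$, or that $V=|x|^2$ and $K^2<d/(d-1)$. Then for every $s\in\R$
$$\lim_{h\to0}{\bf P}_h\Big[\frac\beta{2\sigma^2}\|u\|_*^2-\log\mathcal M_h\leq s\Big]=\exp(-\e^{-s}).$$
\end{theo}

Up to a bounded term, $\log\mathcal M_h$ equals $2L+\frac\beta2\log L$ if $d=2$, and $dL+(\frac{d+\beta}2-1-\frac d{2k})\log L$ if $d\geq3$. The reason for the difference is that the variance is flat in the classically allowed region if $d=2$, and peaks at the origin if $d\geq3$.

Exact constants were obtained by Hal\'asz \cite{Ha} for random trigonometric polynomials and by Feng and Zelditch \cite{FZ} for random holomorphic sections. Canzani and Hanin \cite{CH} gave an explicit upper constant for random waves on aperiodic and Zoll manifolds. Gumbel laws are classical for stationary Gaussian fields \cite{LLR,Pi}. See \cite{BH} for the random plane wave and \cite{DM} for non-Gaussian periodograms. The later papers \cite{IRT,IL} on the harmonic oscillator concern the convergence of random series. We know of no earlier exact constant or limit law for $\|u\|_*$.

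\subsubsection{\bf Optimality}
One might expect that $\|u\|_*\sim c_VL^{1/2}$ for every window, basis and sub-Gaussian law. This is false, even for bounded variables.

\begin{theo}\label{thm4}
Let $V=|x|^2$, $h=1/(2n+d)$, $a_h=1$ and $b_h=1+2qh$, so that the window consists of $q=q(n)\geq1$ eigenspaces. Consider the isotropic case.
\begin{enumerate}[(i)]
\item If $q=o(L)$, then for every sub-Gaussian $\nu$ there are real orthonormal bases of these eigenspaces for which $\|u\|_*/L^{1/2}\to\kappa\,c_V$ in probability.
\item If $q=O(L)$, then for every $A>0$ there are a two-point law $\nu$ and real bases for which ${\bf P}_h[\|u\|_*\geq AL^{1/2}]\to1$.
\end{enumerate}
\end{theo}

So neither the factor $\kappa$ nor the condition $D_h/L\to\infty$ can be improved. The next result shows how much integrability is needed for each $\delta$. For $\delta<1$ put $p_\delta=2(d-\delta)/(1-\delta)$.

\begin{theo}\label{thm5}
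\begin{enumerate}[(i)]
\item Let $D_h\geq Dh^{\delta-1}$ with $0\leq\delta<1$. Theorems \ref{thm1}, \ref{thm2} (with $\kappa=1$) and \ref{thm3} remain true if we only assume that $\E|X|^p<\infty$ for some $p>p_\delta$.
\item Let $V=|x|^2$, $D_h\approx h^{\delta-1}$ and $\gamma_j=N^{-1/2}$. Suppose either that $\delta<1$ and $\E|X|^p=\infty$ for some $p<p_\delta$, or that $\delta=1$ and $\nu$ is not sub-Gaussian. Then, for a suitable Hermite basis, $\|u\|_*/L^{1/2}$ is not bounded in probability as $h\to0$.
\end{enumerate}
\end{theo}

\begin{rema}
Some cases are not settled. For $V\neq|x|^2$ we do not remove the term $C/D_h$ when $D_h$ is bounded, and we prove no limit law when $D_h=O(L)$. The borderline cases $K^2=d/(d-1)$ in Theorem \ref{thm3} and $p=p_\delta$ in Theorem \ref{thm5} are also left open.
\end{rema}

\subsection{Plan of the paper}
The configuration space contains about $h^{-d}$ cells of one wavelength. In Section \ref{S2} we show that a single eigenfunction can carry a noticeable part of the variance in only about $h^{1-d}$ of them. The threshold $d/(d-1)$ is the ratio of these exponents. On the other cells a central limit theorem applies, and this gives Theorems \ref{thm1} and \ref{thm2} in Section \ref{S3}. Theorem \ref{thm3} is proved in Section \ref{S4}, and Theorems \ref{thm4} and \ref{thm5} in Section \ref{S5}. The appendix contains kernel estimates which are uniform up to the turning points.

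The positive constants $c,C$ may change from line to line, and $f\approx g$ means $cg\leq f\leq Cg$. An event holds \emph{with high probability} if, for some $c>0$ and all small $h$, its probability is at least $1-h^c$.

\section{Estimates for the spectral function}\label{S2}

\subsection{Pointwise asymptotics}
We use the scaling of \cite{RT}. The functions $\psi_j(y)=h^{-\frac d{2(k+1)}}\varphi_j(h^{-\frac1{k+1}}y)$ form an orthonormal basis of eigenfunctions of
$$P=-h^2\Delta+W,\qquad W(y)=h^{\frac{2k}{k+1}}V(h^{-\frac1{k+1}}y),$$
with eigenvalues $E_j=h^{\frac{2k}{k+1}}\lambda_j$. We have $W=V_0+O(h^{\frac1{k+1}})$ in $C^\infty_{loc}$. Also $j\in\Lambda_h$ if and only if $E_j\in J$, and $|J|\approx hD_h$.

Fix a compact interval $\mathcal I\subset\,]0,\infty[$ which contains a fixed neighbourhood of $J$ for small $h$. Fix a ball $B$ centred at $0$ which contains $\{V_0\leq\max\mathcal I+1\}$. By Agmon's estimates,
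\begin{equation}\label{agmon}
|\psi_j(y)|\leq C_Mh^M(1+|y|)^{-M}\qquad (j\in\Lambda_h,\ y\notin B,\ M\geq 1).
\end{equation}

Let $\rho$ be a real even Schwartz function with $\int\rho=1$ and $\hat\rho\in C_0^\infty(]-T,T[)$, where $T$ is small. We write the kernel of $\rho((P-E)/h)$ as
$$c_dh^{1-d}e_E(x,y),\qquad c_d=\tfrac12(2\pi)^{-d}|\mathbb S^{d-1}| .$$
Let $\mathsf j(z)$ be the mean of $\e^{iz\cdot\xi}$ over $\xi\in\mathbb S^{d-1}$, and put $\omega=h^{13/20}$. For $d=2$, $m_+^{d/2-1}$ means ${\bf 1}_{m>0}$. The following result is proved in the appendix.

\begin{prop}\label{kernel}
Put $m=E-W(y)$ and $r=|x-y|$. The following hold uniformly for $E\in\mathcal I$ and $x,y\in2B$.
\begin{enumerate}[(i)]
\item If $d\geq3$, or if $d=2$ and $|m|\geq\omega$, then $e_E(y,y)=m_+^{d/2-1}+O(h^c)$. If $d=2$, then $|e_E(y,y)|\leq1.3$ for all $m$ and small $h$.
\item If $m$ is bounded below by a positive constant and $z$ is bounded, then $e_E(y+hz,y)=m^{d/2-1}\mathsf j(\sqrt m\,z)+o(1)$.
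\item For $r\geq h$, $|e_E(x,y)|\leq C(r/h)^{-1/3}$ if $d\geq3$, and $|e_E(x,y)|\leq C\big(r\sqrt{|m|+r}/h\big)^{-1/3}$ if $d=2$.
\item Let $V=|x|^2$ and $E=h(2n+d)$, and suppose that $\hat\rho=1$ near $0$. The projector on $\ker(P-E)$ has kernel
$$\Pi_n(x,y)=2c_dh^{1-d}\big(e_E(x,y)+(-1)^ne_E(-x,y)+O(h^{1/3})\big).$$
\end{enumerate}
\end{prop}

Except when we use (iv), we take $\rho\geq0$ with $\rho>0$ on $[-1,1]$. Then (i) gives the bound
\begin{equation}\label{cluster}
\sum_{|E_j-E|\leq h}|\psi_j(y)|^2\leq Ch^{1-d}\qquad(E\in\mathcal I,\ y\in2B),
\end{equation}
which \cite{RT} takes from \cite{KTZ}. For a fixed smooth $g$ and any $M$,
$$\frac1h\int_Jg(E)\rho\Big(\frac{E_j-E}h\Big)dE=\big(g(E_j)+O(h)\big){\bf 1}_J(E_j)+O\Big(\big(1+\operatorname{dist}(E_j,\partial J)/h\big)^{-M}\Big).$$
Multiply by $\psi_j(x)\overline{\psi_j(y)}$ and sum. The errors are controlled by \eqref{cluster} for $E_j\in\mathcal I$, and otherwise by the heat kernel bound $\sum_{E_j\leq\lambda}|\psi_j|^2\leq C\lambda^{d/2}h^{-d}$. We obtain
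\begin{equation}\label{taub}
\sum_{j\in\Lambda_h}g(E_j)\psi_j(x)\overline{\psi_j(y)}=c_dh^{-d}\int_Jg(E)e_E(x,y)\,dE+O(h^{1-d}).
\end{equation}
By homogeneity, $\int(E-V_0)_+^{d/2}dy=E^{\frac d2+\frac d{2k}}\int(1-V_0)_+^{d/2}dy$. Differentiation gives $\int(E-V_0)_+^{d/2-1}dy=\sigma^{-2}E^{\frac d2+\frac d{2k}-1}$. So, integrating \eqref{taub} on the diagonal,
\begin{equation}\label{weyl}
N=\big(1+O(h^c+D_h^{-1})\big)\,c_d\,\sigma^{-2}h^{-d}\int_JE^{\frac d2+\frac d{2k}-1}dE .
\end{equation}
For $D_0$ large this gives $N\approx h^{-d}|J|\approx h^{1-d}D_h$. If $V=|x|^2$, the same holds for $D_h\geq2$, because the rank of $\Pi_n$ is
\begin{equation}\label{rank}
\binom{n+d-1}{d-1}=2c_d\,\sigma^{-2}h^{1-d}E^{d-1}\big(1+O(h)\big).
\end{equation}

\subsection{A large values estimate}
The main object is the vector
$$\Psi(y)=\big(\gamma_jE_j^{\frac d{4k}}\psi_j(y)\big)_{j\in\Lambda_h}\in\C^N .$$
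We write $\|\cdot\|$ for the Euclidean norm. On a neighbourhood of $B$, \eqref{gamma} and \eqref{cluster} give
\begin{equation}\label{Psi}
\max_j|\Psi_j|\leq CD_h^{-1/2},\qquad\|\partial^\alpha\Psi\|\leq C_\alpha h^{-|\alpha|}.
\end{equation}
For $\alpha\neq0$ we have summed the elliptic estimates $|(h\partial)^\alpha\psi_j(y)|^2\leq C_\alpha h^{-d}\int_{B(y,h)}|\psi_j|^2$.

Define the local wavelength by $\ell(y)=h$ if $d\geq3$, and by
$$\ell(y)=h\,m_*(y)^{-1/2},\qquad m_*(y)=|W(y)-E_-|+|J|+h^{2/3},\qquad\text{if }d=2 .$$
Thus $ch\leq\ell\leq h^{2/3}$. A \emph{cell} is a ball $B(y,\ell(y))$ with $y\in B$. On a cell we have $|W-E_j|\leq Ch^2/\ell(y)^2$ for $j\in\Lambda_h$, so $\|\Delta\Psi\|\leq C\ell(y)^{-2}$. The same holds on the doubled cell. The interior gradient estimate for the Laplacian then gives
\begin{equation}\label{grad}
\|\nabla\Psi\|\leq C/\ell(y)\quad\text{on }B(y,\ell(y)).
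\end{equation}
A subset of $B$, depending on $h$, has \emph{size at most $\alpha$} if it is covered by $O(h^{-\alpha})$ cells. The ball $B$ has size at most $d$.

The proof of the next lemma is the Hal\'asz--Montgomery argument for large values of Dirichlet polynomials \cite{Mo}.

\begin{lemm}\label{large}
Fix a small $\eps>0$. Let $\xi\in\C^N$ satisfy $\|\xi\|=O(1)$, and suppose that $|\xi\cdot\Psi|\geq h^\eps$ on a set $A\subset B$. Then $A$ is covered by $O(h^{-2\eps})$ balls $B(y_i,h^{-9\eps}\ell(y_i))$ with $y_i\in A$.
\end{lemm}

\begin{proof}
Let $e_J=|J|^{-1}\int_Je_E\,dE$. We claim that
\begin{equation}\label{decay}
|e_J(x,y)|\leq Ch^{3\eps}\quad\text{if }r=|x-y|\geq h^{-9\eps}\ell(y).
\end{equation}
For $d\geq3$ this is Proposition \ref{kernel}(iii). For $d=2$ we average that estimate. The mean of $(|E-W(y)|+r)^{-1/6}$ over $J$ is at most $C(|W(y)-E_-|+|J|+r)^{-1/6}$. Since $r\geq\ell(y)$, this is at most $Cm_*(y)^{-1/6}$, and \eqref{decay} follows.

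Choose points $y_1,\dots,y_R$ of $A$ in turn, each outside the balls attached to the earlier ones. We have $e_J(x,y)=\sum_jp_j\psi_j(x)\overline{\psi_j(y)}$, where all $p_j\geq0$ and $p_j\geq ch^d/|J|\geq c/N$ for $j\in\Lambda_h$. Hence, for suitable $\theta_i$ of modulus one,
$$R^2h^{2\eps}\leq C\Big\|\sum_i\theta_i\Psi(y_i)\Big\|^2\leq C\sum_{i,i'}|e_J(y_i,y_{i'})|\leq CR+CR^2h^{3\eps}.$$
So the process stops with $R\leq Ch^{-2\eps}$.
\end{proof}

\begin{coro}\label{loc}
The set $\mathcal L_\eps=\{y\in B:\max_j|\Psi_j(y)|\geq h^\eps\}$ is empty if $D_h\geq h^{-3\eps}$ and $h$ is small. In all cases it has size at most $d-1+C\eps$ and measure $O(h^{1/3-C\eps})$, where $C=C(d)$.
\end{coro}

\begin{proof}
The first claim follows from \eqref{Psi}. If $D_h<h^{-3\eps}$, apply Lemma \ref{large} to each of the $N=O(h^{1-d-3\eps})$ coordinate vectors. On $B(y,h^{-9\eps}\ell(y))$ we have $\ell\geq ch^{5\eps}\ell(y)$, so this ball has size at most $14d\eps$. This bounds the size of $\mathcal L_\eps$. The bound on the measure follows because $h^{1-d}\ell^d\leq h^{1/3}$.
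\end{proof}

\subsection{The variance in the isotropic case}
Let $\gamma_j=N^{-1/2}$ and $\mathcal C(x,y)=\Psi(x)\cdot\overline{\Psi(y)}$. This is the kernel of a real function of $P$, so it is real. By \eqref{taub} and \eqref{weyl},
\begin{equation}\label{cov}
\mathcal C(x,y)=\sigma^2\av{E^{1-d/2}e_E(x,y)}+O(h^c+D_h^{-1}).
\end{equation}
If $V=|x|^2$ and $D_h\leq h^{-1/4}$, we use instead Proposition \ref{kernel}(iv) and \eqref{rank}. With $q$ the number of distinct eigenvalues $E=h(2n+d)$ in $J$, they give
\begin{equation}\label{covH}
\mathcal C(x,y)=\frac{\sigma^2E_-^{1-d/2}}q\sum_{E=h(2n+d)\in J}\big(e_E(x,y)+(-1)^ne_E(-x,y)\big)+O(h^{1/3}).
\end{equation}

Two sets need separate treatment. For $d=2$ let $\mathcal T=\{|W-E_-|\leq3\omega\}$. For $V=|x|^2$ let $\mathcal Z=\{|y|\leq h^{1-\eps_0}\}$. In the other cases these sets are empty. The set $\mathcal Z$ has size at most $d\eps_0$, and we fix $\eps_0\in\,]0,1/2[$ so small that
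\begin{equation}\label{Z}
d\eps_0\sup\|\Psi\|^2\leq\sigma^2/2 .
\end{equation}
Finally put $\eps_h=h^c+\vartheta_h$ and $v(y)=\av{(1-V_0(y)/E)_+^{d/2-1}}\leq1$.

\begin{prop}\label{var}
Fix $\mu>0$. For small $h$, and with $C$ independent of $\mu$:
\begin{enumerate}[(i)]
\item $\big|\|\Psi\|^2-\sigma^2v\big|\leq C\eps_h$ on $B\setminus\mathcal Z$, provided that $d\geq3$ or $|V_0-E_-|\geq\mu$.
\item $\|\Psi\|^2\leq\sigma^2(1+C\eps_h)$ on $B\setminus(\mathcal T\cup\mathcal Z)$.
\item $\|\Psi\|^2\leq\sigma^2(1.3+C\eps_h)$ on $\mathcal T$. The set $\mathcal T$ has size at most $1.35$, and at most $0.7$ if $|J|\leq\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Insert Proposition \ref{kernel}(i) into \eqref{cov}. This settles the case $d\geq3$, and it gives the variance bound in (iii). Let $d=2$. If $|V_0(y)-E_-|\geq\mu$, the energies of $J$ within $\omega+|W(y)-V_0(y)|$ of $V_0(y)$ have mass $O(h^c/\mu)$, since there are none unless $|J|\geq\mu/2$. After decreasing $c$, this proves (i).

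Statement (ii) is clear if $W(y)\leq E_--3\omega$. If $W(y)\geq E_-+3\omega$, let $J'=J\cap[W(y)-\omega,W(y)+\omega]$. We have $e_E(y,y)\leq1.3$ on $J'$ and $e_E(y,y)\leq1+O(h^c)$ elsewhere. The translate $J'-2\omega$ lies in $J$, has at least half the mass of $J'$, and on it $e_E(y,y)=O(h^c)$. This deficit compensates the excess on $J'$.

When \eqref{covH} is used, the reflected terms are $O(h^{\eps_0/3})$ outside $\mathcal Z$. This follows from Proposition \ref{kernel}(iii), since $|E-|y|^2|+2|y|\geq c$. Moreover $|J|\leq\omega$, so $|m|\geq\omega$ outside $\mathcal T$ when $d=2$. The same conclusions follow.

The set $\mathcal T$ is a layer of width $O(\omega)$ around a smooth curve. It is therefore covered by $O(\omega/h^2)=O(h^{-1.35})$ cells. If $|J|\leq\omega$, then $\ell\geq ch\omega^{-1/2}$ on $\mathcal T$, and $O(\omega^2/h^2)=O(h^{-0.7})$ cells suffice.
\end{proof}

\section{Probabilistic weighted Sobolev estimates}\label{S3}

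In this section and the next, $\nu$ is sub-Gaussian. By scaling,
$$\|u\|_*=\|F\|_{L^\infty}/S,\qquad F(y)=\sum_{j\in\Lambda_h}X_j\Psi_j(y),\qquad S^2=\sum_{j\in\Lambda_h}|\gamma_jX_j|^2 .$$
Since $ch^{-1}\leq N\leq Ch^{-d}$, the inequalities of Chebyshev and Markov show that $S=1+O(h^{1/4})$ and $\sum|X_j|^2\leq h^{-d-1}$ with high probability. On this event, by \eqref{agmon} and \eqref{Psi},
\begin{equation}\label{fine}
|F|\leq h\ \text{ outside }B,\qquad|F(x)-F(y)|\leq h\ \text{ for }x,y\in B,\ |x-y|\leq h^{d+2}.
\end{equation}
So it suffices to study $\sup_B|F|$. The supremum over any subset of $B$ can be computed, up to $h$, on $O(h^{-C})$ of its points.

\subsection{Upper bounds}
Put $K_*=1$ if $D_h/L\to\infty$, and $K_*=K$ otherwise.

\begin{lemm}\label{upper}
Let $A\subset B$ have size at most $\alpha$, and suppose that $\|\Psi\|\leq s$ on $A$, with $s\approx1$. In the isotropic case, for every $\eta>0$, with high probability
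$$\sup_A|F|\leq\big(K_*s\sqrt{2\alpha/\beta}+\eta\big)L^{1/2}.$$
In general the same holds with $\beta=2$ and a constant depending on $\nu$ in place of $K_*$.
\end{lemm}

\begin{proof}
Fix $\eps>0$. Apply Chernoff's bound and \eqref{defK} to $\Re(\theta F(y))$ for finitely many $\theta\in\K$ of modulus one. For $y\in A$ and $t=O(L^{1/2})$ this gives
\begin{equation}\label{tail}
\P[\,|F(y)|>t\,]\leq C_\eps\exp\Big(-(1-\eps)\frac{\beta t^2}{2K_*^2s^2}\Big).
\end{equation}
Indeed, if $D_h/L\to\infty$, then by \eqref{Psi} the Laplace transform is only needed for $|z|\leq C(L/D_h)^{1/2}\to0$. There $\log\E\,\e^{\Re(zX)}\sim|z|^2/(2\beta)$, which justifies $K_*=1$. Outside the isotropic case we use that \eqref{defK} holds on $\C$, with some constant, for every centred sub-Gaussian variable.

By \eqref{grad}, $A$ splits into $O(h^{-\alpha-d\eps})$ pieces on each of which $\Psi$ varies by at most $h^\eps$. For two points of one piece, $\P[|F(x)-F(y)|>1]\leq C\exp(-ch^{-2\eps})$. By \eqref{fine}, with high probability $F$ varies by at most $2$ on every piece. Now sum \eqref{tail} over one point of each piece, and take $\eps$ small in terms of $\eta$.
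\end{proof}

\subsection{Lower bounds}
We use the central limit theorem of Chernozhukov, Chetverikov and Kato \cite[Proposition 2.1]{CCK}, in the following form. Let $Y_1,\dots,Y_N$ be independent centred vectors in $\R^p$, with $N\geq4$ and $p\geq3$, and let $\zeta\geq N^{-1/2}$. Suppose that for every coordinate $i$
$$\sum_j\E Y_{ji}^2\geq b_0>0,\qquad\sum_j\E|Y_{ji}|^{2+l}\leq\zeta^l\quad(l=1,2),\qquad\max_j\E\,\e^{|Y_{ji}|/\zeta}\leq2 .$$
Then $\sum Y_j$ and the centred Gaussian vector with the same covariance give to each product of intervals probabilities which differ by at most $C(b_0)(\zeta^2\log^7(pN))^{1/6}$.

Let $G$ be the field obtained from $F$ by replacing the $X_j$ with centred Gaussian variables having the same covariance matrix in $\R^2$. Taking $\zeta=Ch^\eps$, we get the following statement.
\begin{enumerate}
\item[(CLT)] Consider $O(h^{-C})$ pairs $(y_i,\theta_i)$ with $y_i\in B\setminus\mathcal L_\eps$, $|\theta_i|=1$ and $\operatorname{Var}\Re(\theta_iF(y_i))\geq c$. The distribution functions of $\max_i\Re(\theta_iF(y_i))$ and $\max_i\Re(\theta_iG(y_i))$ differ uniformly by $O(h^{\eps/4})$.
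\end{enumerate}

\begin{lemm}\label{lower}
Let $A\subset B$ have measure at least $c$, and suppose that $\ell^d\leq Ch^\alpha$ on $A$, where $\alpha>0$. Suppose that for each $y\in A$ there is $\theta_y$ of modulus one with $\operatorname{Var}\Re(\theta_yF(y))\geq s^2$, where $s\approx1$. Then for every $\eta>0$, with high probability,
$$\sup_A|F|\geq(s\sqrt{2\alpha}-\eta)L^{1/2}.$$
\end{lemm}

\begin{proof}
By Corollary \ref{loc} we may remove $\mathcal L_\eps$ from $A$. For $y\in A$, apply Lemma \ref{large} with $\xi=\Psi(y)$ and with $\xi=\overline{\Psi(y)}$. The set of $x\in A$ where one of the two products $\xi\cdot\Psi(x)$ has modulus at least $h^\eps$ has measure $O(h^{\alpha-C\eps})$. So we can choose in turn $R\approx h^{-\alpha+C\eps}$ points $y_i\in A$ such that the variables $\Re(\theta_{y_i}F(y_i))$ have pairwise correlations at most $\varrho=Ch^\eps$.

By (CLT) we may replace $F$ with $G$. By Slepian's lemma, the maximum of the normalised variables is stochastically larger than $\sqrt\varrho\,g_0+\sqrt{1-\varrho}\max_{1\leq i\leq R}g_i$, where the $g_i$ are independent standard Gaussians. With high probability this exceeds $(1-\eps)\sqrt{2\log R}$. Take $\eps$ small.
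\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The upper bound is Lemma \ref{upper} with $A=B$. Since $\int_B\|\Psi\|^2\geq c$ and $\|\Psi\|\leq C$, there is $s\approx1$ such that $A=\{y\in B:\|\Psi\|^2\geq2s^2\}$ has measure at least $c$. At each point of $A$, the real or the imaginary part of $F$ has variance at least $s^2$. Lemma \ref{lower} with $\alpha=2d/3$ gives the lower bound.
\end{proof}

\subsection{Sharp constants}
We now consider the isotropic case, where $\operatorname{Var}\Re(\theta F(y))=\|\Psi(y)\|^2/\beta$ for all $\theta\in\K$ of modulus one. Put
$$\mathcal R=\{y\in B\setminus\mathcal L_\eps:\|\Psi(y)\|\geq\sigma/2\}.$$

\begin{prop}\label{reduc}
Let $\eta>0$, and let $\eps$ be small enough.
\begin{enumerate}[(i)]
\item The L\'evy distance between the laws of $\sup_{\mathcal R}|F|$ and $\sup_{\mathcal R}|G|$ is $O(h^c)$.
\item With high probability, $\sup_{\R^d\setminus\mathcal R}|F|\leq(1+\eta+C\vartheta_h)K_*\sqrt{1-1/d}\;c_VL^{1/2}$.
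\end{enumerate}
\end{prop}

\begin{proof}
For (i), write $|F|=\max_\theta\Re(\theta F)$, discretise $y$ and $\theta$ at scale $h^{d+2}$, and use \eqref{fine} and (CLT).

For (ii), by Lemma \ref{upper} it suffices to cover $B\setminus\mathcal R$ by four sets, each satisfying $\alpha s^2\leq(d-1)\sigma^2(1+C\eps+C\eps_h)$.
\begin{itemize}
\item For $\{\|\Psi\|<\sigma/2\}$ we have $d/4\leq d-1$.
\item For $\mathcal Z$ we use \eqref{Z}.
\item For $\mathcal L_\eps\setminus(\mathcal T\cup\mathcal Z)$ we use Corollary \ref{loc} and Proposition \ref{var}(ii).
\item If $\mathcal L_\eps\cap\mathcal T$ is not empty, then $d=2$ and $|J|\leq Ch^{1-3\eps}\leq\omega$. We use Proposition \ref{var}(iii) and $0.7\times1.3<1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Lemma \ref{upper} to $G$, for which $K=1$, on the sets $B\setminus(\mathcal T\cup\mathcal Z)$, $\mathcal T$ and $\mathcal Z$. By Proposition \ref{var}, \eqref{Z} and $1.35\times1.3<2$, with high probability
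$$\|G\|_{L^\infty}\leq(1+\eta/2+C\vartheta_h)c_VL^{1/2}.$$
Proposition \ref{reduc} now gives the upper bound, with the factor $\max(1,K_*\sqrt{1-1/d})$.

For the lower bound take $A=\{\mu/2\leq|y|\leq\mu\}$ with $\mu$ small. On $A$ we have $\ell\approx h$ and $\|\Psi\|^2\geq\sigma^2(1-C\mu^{2k}-C\eps_h)$. Apply Lemma \ref{lower} with $\alpha=d$.
\end{proof}

\section{The limit law}\label{S4}

We prove Theorem \ref{thm3}. Under its assumptions, $\eps_h=o(1/L)$ and $K_*\sqrt{1-1/d}<1$. By Proposition \ref{reduc}(ii) and the lower bound in Theorem \ref{thm2}, with high probability $\|F\|_{L^\infty}=\sup_{\mathcal R}|F|$. The same holds for $G$. So the laws of $\|u\|_*$ and $\|G\|_{L^\infty}$ are at L\'evy distance $O(h^c)$, and it suffices to treat $G$.

The field $\sqrt\beta\,G$ has the law of a vector $\vec G$ of $\beta$ independent real Gaussian fields with covariance $\mathcal C$. Define $t$ by $t^2/2=\log\mathcal M_h+s$, so that $t^2\sim2dL$. An \emph{exceedance} is a point $(y,\theta)\in B\times\mathbb S^{\beta-1}$ with $\theta\cdot\vec G(y)>\sigma t$. We must show that the probability of having no exceedance tends to $\exp(-\e^{-s})$. The parameter space has dimension $d'=d+\beta-1$.

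We follow the block method of Berman, Pickands and Piterbarg. Lemma \ref{large} takes the place of the usual hypothesis on the decay of correlations. Passing to subsequences, we may suppose that one of \eqref{cov}, \eqref{covH} is used for all $h$. In the second case we may suppose that $q=1$ for all $h$, or that $q\geq2$ for all $h$. If $q=1$, then $|G|$ is even, and we replace $B$ with its half $y_1\geq0$.

\subsection{Gaussian preparations}
We use three classical facts about centred Gaussian processes.
\begin{enumerate}
\item[(G1)] For the field on $\R^{d'}$ with covariance $\e^{-|w-w'|^2/2}$, the probability that the supremum over a fixed box $Q$ exceeds $t$ is asymptotic to $(2\pi)^{-(d'+1)/2}|Q|\,t^{d'-1}\e^{-t^2/2}$ as $t\to\infty$ \cite[Theorem 7.1]{Pi}.
\item[(G2)] Suppose that a process has variance at most $1$, and covering numbers at most $(A/\eps)^{d'}$, $\eps\leq1$, in its canonical metric. Then its supremum exceeds $t\geq1$ with probability at most $C(A,d')t^{d'-1}\e^{-t^2/2}$ (Talagrand, see \cite[Theorem 4.1.2]{AT}).
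\item[(G3)] Let $(Z_i)$ be a finite vector with unit variances and correlations $r_{ii'}$, divided into blocks, and let $t_i>0$. Making the blocks independent changes $\P[Z_i\leq t_i\ \forall i]$ by at most
$$\sum|r_{ii'}|\exp\Big(-\frac{t_i^2+t_{i'}^2}{2(1+\max(r_{ii'},0))}\Big),$$
where the sum is over pairs from different blocks.
\end{enumerate}
Fact (G3) is the normal comparison lemma \cite[Section 4.2]{LLR}, with the sign of $r_{ii'}$ retained. Indeed, interpolation of the covariances bounds the change by $\sum|r_{ii'}|\int_0^1\phi(t_i,t_{i'};\tau r_{ii'})d\tau$, where $\phi$ is the bivariate normal density, and $\int_0^1(1-\tau^2)^{-1/2}d\tau=\pi/2$.

Fix a small $\mu>0$, and let
$$\Omega=\{y\in B:V_0(y)\leq E_--\mu,\ |y_1|\geq h^{1/2}\}.$$
On $\Omega$ we have $v\geq c_\mu$ and $\|\Psi\|^2=\sigma^2v+o(1/L)$. Let $r(x,y)=\mathcal C(x,y)/(\|\Psi(x)\|\,\|\Psi(y)\|)$. By Proposition \ref{kernel}(ii) and (iii), uniformly for $y\in\Omega$ and bounded $z$,
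\begin{equation}\label{local}
r(y+hz,y)=v(y)^{-1}\av{(1-V_0(y)/E)^{d/2-1}\,\mathsf j(\sqrt{E-V_0(y)}\,z)}+o(1).
\end{equation}
By \eqref{Psi} both sides are bounded in $C^3$ as functions of $z$, so the error is $o(1)$ in $C^2$. Since $\mathsf j(z)=1-|z|^2/(2d)+O(|z|^4)$, we get
\begin{equation}\label{hess}
1-r(y+hz,y)=\tfrac12|z|^2\big(\lambda(y)+O(|z|)+o(1)\big),\qquad\lambda=\frac{\av{(1-V_0/E)^{d/2-1}(E-V_0)}}{d\,v}.
\end{equation}

Moreover, for each $\eta>0$ there is $\varrho<1$ such that, for small $h$,
\begin{equation}\label{sep}
|r(x,y)|\leq\varrho\quad\text{for }x,y\in\Omega,\ |x-y|\geq\eta^2h .
\end{equation}
To see this, let $R$ be large. If $|x-y|\leq Rh$, use \eqref{local} and the fact that $|\mathsf j(z)|<1$ for $z\neq0$. Otherwise Proposition \ref{kernel}(iii) gives $|r|\leq C_\mu R^{-1/3}+o(1)$, unless \eqref{covH} is in use and $|x+y|\leq Rh$. That case does not occur for $q=1$. For $q\geq2$ the reflected kernels agree up to $o(1)$, by Proposition \ref{kernel}(ii), and their signs alternate. So $|r|\leq1/3+o(1)$.

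\subsection{Proof of Theorem \ref{thm3}}
Fix a small $\eta$ such that $2\pi/\eta$ is an integer. Take the cubes of the lattice $\eta h\mathbb Z^d$ which lie in $\Omega$. Cut $\mathbb S^1$ into arcs of length $\eta$, and $\mathbb S^0$ into its two points. A \emph{box} is the product of one of these cubes with an arc or a point. We shall let $h\to0$, then $\eta\to0$, then $\mu\to0$. The constants in $O(\eta)$ may depend on $\mu$.
\smallskip

\emph{Step 1. Outside the boxes.} The points not covered lie in $\{V_0\geq E_--2\mu\}\cup\{|y_1|\leq2h^{1/2}\}$. By Lemma \ref{upper} and Proposition \ref{var}, with high probability there is no exceedance over $\mathcal T$, over $\mathcal Z$, or over the slab, which has size at most $d-1/2$. The same holds over $\{V_0\geq E_--2\mu\}$ if $d\geq3$, and over $\{V_0\geq E_-+2\mu\}$ if $d=2$, because there $v\leq1-c_\mu$.

There remains, for $d=2$, the set $\{|V_0-E_-|\leq2\mu\}\setminus\mathcal T$. It is covered by $O(\mu h^{-2})$ squares of side $h$, and on it $\|\Psi\|^2\leq\sigma^2(1+o(1/L))$. By \eqref{Psi} and (G2), an exceedance over it has probability at most $C\mu h^{-2}t^\beta\e^{-t^2/2}=O(\mu)$.
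\smallskip

\emph{Step 2. One box.} Let $Z(y,\theta)=\theta\cdot\vec G(y)/\|\Psi(y)\|$. On a box $Q$ whose cube has centre $y_Q$, take as coordinates $w$ the vector $\sqrt{\lambda(y_Q)}\,(y-y_Q)/h$ and, if $\beta=2$, the angle. By \eqref{hess}, the correlation of $Z$ on $Q$ is
$$1-\tfrac12|w-w'|^2\big(1+O(\eta)+o(1)\big).$$
An exceedance means that $Z>\sigma t/\|\Psi(y)\|$. On $Q$ this level is $t_Q+o(1/t)$, where $t_Q=t\,v(y_Q)^{-1/2}$.

Slepian's lemma compares $Z$, from both sides, with the field of (G1) on boxes dilated by $1+O(\eta)$. By monotonicity, (G1) is uniform for side lengths in a compact subset of $]0,\infty[$. So the probability of an exceedance in $Q$ is, uniformly in $Q$,
\begin{equation}\label{pQ}
p_Q=\big(1+O(\eta)+o(1)\big)(2\pi)^{-\frac{d'+1}2}\eta^{d'}\lambda(y_Q)^{\frac d2}\,t_Q^{d'-1}\e^{-t_Q^2/2}.
\end{equation}
The main term changes by a factor $1+O(hL)$ when $y_Q$ moves within a cube. Since $|\mathbb S^{\beta-1}|=2\pi^{\beta/2}/\Gamma(\beta/2)$ and $t^2\sim2dL$, summation gives
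$$\sum_Qp_Q=\big(1+O(\eta)+o(1)\big)\frac{(dL)^{\frac{d+\beta}2-1}\e^{-t^2/2}}{\pi^{d/2}\,\Gamma(\beta/2)\,h^d}\int_\Omega\lambda^{\frac d2}v^{\frac{1-d'}2}\e^{-\frac{t^2}2(\frac1v-1)}dy .$$

If $d=2$, then $v=1$ and $\lambda=(\av E-V_0)/2$ on $\Omega$. If $d\geq3$, then $1/v-1\geq cV_0$, and near $0$
$$1/v-1=\tfrac{d-2}2\av{E^{-1}}V_0+O(V_0^2),\qquad\lambda=\av E/d+O(V_0).$$
In that case we substitute $y=L^{-1/(2k)}y'$, here and in \eqref{defM}, and use dominated convergence. In both cases, since $\e^{-t^2/2}=\e^{-s}/\mathcal M_h$,
\begin{equation}\label{sum}
\sum_Qp_Q=\e^{-s}\big(1+O(\mu)+O(\eta)+o(1)\big).
\end{equation}
For $q=1$, the halving of $B$ matches that of $\mathcal M_h$.
\smallskip

\emph{Step 3. Discretisation.} Let $Q'$ be $Q$ shrunk by the factor $1-\eta$ about its centre. The set $Q\setminus Q'$ is covered by $2d'$ slabs of relative volume $\eta/2$. The argument of Step 2 applies to these slabs and to $Q'$. So an exceedance in $\bigcup_Q(Q\setminus Q')$ has probability $O(\eta)+o(1)$, and \eqref{pQ} holds for $Q'$.

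Put in each $Q'$ a grid of mesh $L^{-2}$ in the coordinates $w$. By \eqref{Psi} and (G2), outside an event of probability $O(h^\infty)$ we have $|\nabla_wZ|\leq L$ on all the boxes. Passing to the grid then changes $Z$ by $O(1/L)=o(1/t)$. Hence the probability $p'_Q$ of an exceedance on the grid of $Q'$ also satisfies \eqref{pQ}. Since this event is contained in that of an exceedance in $Q$, replacing all the boxes by their grids costs at most $\sum(p_Q-p_Q')=O(\eta)+o(1)$.
\smallskip

\emph{Step 4. Independence.} There are at most $h^{-d-o(1)}$ grid points, and their levels satisfy $t_i^2\geq(2d-o(1))L$. Points from different grids have correlation at most some $\varrho<1$. For different cubes this is \eqref{sep}. In the same cube $r>0$, and the directions $\theta$ make an angle of at least $\eta^2$.

By Lemma \ref{large} with $\xi=\overline{\Psi(y)}$, each grid point has correlation larger than $Ch^\eps$ in modulus with at most $O(h^{-C\eps})$ others. The sum in (G3) is therefore at most
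$$h^{-d-C\eps-o(1)}\,h^{\frac{2d}{1+\varrho}}+h^{-2d-o(1)}\,h^\eps\,h^{2d}.$$
This tends to $0$ if $\eps$ is small in terms of $\varrho$. So the probability of having no exceedance on the grids is $\prod_Q(1-p'_Q)+o(1)=\exp(-\sum_Qp'_Q)+o(1)$. Together with \eqref{sum} and Steps 1 and 3, this proves the theorem. \qed

\section{Optimality}\label{S5}

The counterexamples use bases in which many elements are close to reproducing kernels, or add up to such kernels. We build them greedily, as in the Dvoretzky--Rogers lemma. For bases of spherical harmonics with maximal growth, see Han \cite{Han}.

\subsection{Proof of Theorem \ref{thm4}}
Let $q=O(L)$, and relabel the projectors on the eigenspaces in the window as $\Pi_1,\dots,\Pi_q$. Their ranks are asymptotic to the smallest one, $N_0\approx h^{1-d}$. Fix a small $\mu$, and put $\mathcal A=\{\mu/2\leq|y|\leq\mu\}$. By Proposition \ref{kernel} and \eqref{rank}, uniformly for $y\in\mathcal A$ and $i\leq q$,
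$$\Pi_i(y,y)=N_0\big(s(y)^2+o(1)\big),\qquad s(y)^2=\sigma^2(1-|y|^2)^{d/2-1}.$$

Let $R=\lfloor N_0/L^3\rfloor$. We construct points $y_l\in\mathcal A$ and real orthonormal functions $f_{i,l}\in\operatorname{Ran}\Pi_i$, for $l\leq R$. At step $l$, averaging over $\mathcal A$ gives a point $y_l$ with
$$\sum_{i\leq q}\sum_{l'<l}f_{i,l'}(y_l)^2\leq qR/|\mathcal A|=o(N_0).$$
Project $\Pi_i(\cdot,y_l)$ on the orthogonal complement of the $f_{i,l'}$, $l'<l$, and normalise the result to get $f_{i,l}$. By the reproducing property,
\begin{equation}\label{zonal}
\big\|\Pi_i(\cdot,y_l)-s(y_l)\sqrt{N_0}\,f_{i,l}\big\|_{L^2}=o(\sqrt{N_0}).
\end{equation}

Let $m=O(L)$ be a positive integer, so that $mR\leq N_0$. Among the indices of the $i$-th eigenspace choose $R$ disjoint sets $\Lambda_{i,l}$ of $m$ elements. Their normalised indicator vectors are orthonormal. So there is a real orthonormal basis of the eigenspace such that $f_{i,l}=m^{-1/2}\sum_{j\in\Lambda_{i,l}}\psi_j$ for all $l$. Put
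$$M=qm,\qquad Y_l=M^{-1/2}\sum_{i\leq q}\sum_{j\in\Lambda_{i,l}}X_j .$$
The $Y_l$ are independent. By \eqref{zonal}, $F(y_l)-s(y_l)Y_l$ is a linear form in the $X_j$ whose coefficients have $\ell^2$ norm $o(1)$. As $\nu$ is sub-Gaussian, with probability tending to one
\begin{equation}\label{blocks}
\|F\|_{L^\infty}\geq\sigma(1-C\mu^2)\max_{l\leq R}|Y_l|-o(L^{1/2}).
\end{equation}

(i) Let $0<K'<K$. There is $\theta\in\K$ of modulus one such that $\Lambda(\tau)=\log\E\,\e^{\tau\Re(\theta X)}$ exceeds $K'^2\tau^2/(2\beta)$ for some $\tau>0$. By Legendre duality, its transform $I$ satisfies $0<I(x)<\beta x^2/(2K'^2)$ for some $x>0$. Since $q=o(L)$, we can choose $m$ so that $M\sim(1-\eta)(d-1)L/I(x)$. By Cram\'er's theorem,
$$\P\big[\Re(\theta Y_l)\geq x\sqrt M\big]=h^{(1-\eta)(d-1)+o(1)},$$
whereas $R=h^{1-d+o(1)}$. So, with probability tending to one,
$$\max_l|Y_l|\geq x\sqrt M\geq K'\sqrt{2(1-2\eta)(d-1)L/\beta}.$$
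Insert this into \eqref{blocks}. By a diagonal argument, let $K'\to K$, $\eta\to0$ and $\mu\to0$ slowly with $n$. We get bases for which $\|u\|_*\geq(K\sqrt{1-1/d}-o(1))c_VL^{1/2}$ with probability tending to one. The two bounds of Theorem \ref{thm2} complete the proof.

(ii) Let $q\leq\Theta L$ with $\Theta\geq1$, and choose $m$ so that $\Theta L\leq M\leq2\Theta L$. Let $X$ equal $x$ with probability $1/(1+x^2)$, and $-1/x$ otherwise, where $x$ is large. Put $M'=\lfloor L/(2\log(1+x^2))\rfloor$. The first $M'$ variables in $Y_l$ all equal $x$ with probability at least $h^{1/2}$, and $R\geq h^{-3/4}$. So, with probability tending to one,
$$\max_lY_l\geq\frac{M'x-M/x}{\sqrt M}\geq c(\Theta)\frac x{\log x}L^{1/2}.$$
Take $x$ large enough and use \eqref{blocks}. \qed

\subsection{Proof of Theorem \ref{thm5}}
(i) Put $M=h^\eps D_h^{1/2}$. Since $p>p_\delta$, for small $\eps$
$$NM^{-p}\leq Ch^{1-d-p\eps}D_h^{1-p/2}\leq Ch^{(1-\delta)p/2-(d-\delta)-p\eps}\leq h^c .$$
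So with high probability $|X_j|\leq M$ for all $j\in\Lambda_h$. Let $X'_j$ be $X_j{\bf 1}_{|X_j|\leq M}$ minus its mean, which is $O(M^{1-p})$, and let $F'$ be the corresponding field. With high probability $\|F-F'\|_{L^\infty}\leq C\sqrt N\,M^{1-p}\leq h^c$. Since $p>4$, the fourth moments are bounded, and the estimate for $S$ is unchanged. The covariance matrices of $X'_j$ and $X_j$ differ by $O(h^c)$. Finally $|X'_j\Psi_j|\leq Ch^\eps$ by \eqref{Psi}.

Apart from these moment bounds, sub-Gaussianity was used in Sections \ref{S3} and \ref{S4} only in Lemma \ref{upper} and in (CLT). For $F'$, Bernstein's inequality gives \eqref{tail}, with $K_*=1$ in the isotropic case. It also bounds the probabilities for the increments by $C\exp(-h^{-c})$. So Lemma \ref{upper} holds.

The theorem of \cite{CCK} applies to $F'$ with $\zeta=Ch^\eps$. It compares $F'$ with a Gaussian field $G'$ whose coefficients have the covariance of $X_j'$. Construct $G$ and $G'$ from the same standard Gaussian vectors, using the square roots of the two covariance matrices. Lemma \ref{upper} then gives $\|G-G'\|_{L^\infty}\leq h^c$ with high probability. So Lemma \ref{lower} and Proposition \ref{reduc} hold, and the proofs of the three theorems apply.
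\smallskip

(ii) Choose a real basis of each eigenspace one element at a time. As long as the orthogonal complement of the chosen elements has at least half the dimension, the diagonal of its kernel is at least $ch^{1-d}$ at some point, by \eqref{agmon}. Take the normalised kernel at that point as the next element. In this basis, for at least $N/3$ indices $j\in\Lambda_h$ there is a point $y_j$ with $|\Psi_j(y_j)|\geq cD_h^{-1/2}$.

Let $t$ be large and $\varpi=\P[|X|>t]>0$. Since $N\approx h^{\delta-d}$, we can choose $h$ such that $1\leq N\varpi\leq C$. Keep $R$ of the above indices, where $1/8\leq R\varpi\leq1/4$, and consider the events
$$\mathcal B_j=\big\{|X_j|>t,\ |F(y_j)-X_j\Psi_j(y_j)|\leq C\big\}.$$
By independence and Chebyshev's inequality, $\P[\mathcal B_j]\geq\varpi/2$, and $\P[\mathcal B_j\cap\mathcal B_{j'}]\leq\varpi^2$ for $j\neq j'$. So their union has probability at least $\frac12R\varpi(1-R\varpi)\geq3/64$. On this union $\|F\|_{L^\infty}\geq ctD_h^{-1/2}-C$. Also $S\to1$ in probability.

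In the first case, fix $p'\in\,]p,p_\delta[$. Then $\varpi\geq t^{-p'}$ along a sequence $t\to\infty$, so $tD_h^{-1/2}\geq cN^{1/p'}D_h^{-1/2}\geq h^{-c}$. In the second case, $\log(1/\varpi)=o(t^2)$ along a sequence, so $t/L^{1/2}\to\infty$ while $D_h$ is bounded. \qed

\appendix
\section{Pointwise spectral estimates up to the turning points}

We prove Proposition \ref{kernel}. Asymptotics of this kind, including the Airy behaviour at the caustic, go back to earlier work; see \cite{HZZ,DL,Iv}. We derive the uniform statements that we need from the short time propagator in the position representation.

\subsection{The propagator}
We may modify $W$ outside $3B$ so that it is bounded in $C_b^\infty$ and exceeds $\max\mathcal I+1/2$ outside $B$. Indeed, let $\tilde P$ be the new operator, and let $f\in C_0^\infty(]-\infty,\max\mathcal I+1/4[)$ equal $1$ near $\mathcal I$. Then $(P-\tilde P)f(P)$ and $f(P)-f(\tilde P)$ are $O(h^\infty)$ on $L^2$, by the functional calculus \cite[Chapters 8 and 9]{DS}. By Duhamel's formula, so is $\rho((P-E)/h)-\rho((\tilde P-E)/h)$. Both kernels have derivatives of size $O(h^{-C})$ on $3B$, by ellipticity. So they differ by $O(h^\infty)$ pointwise on $2B$.

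For small $|t|$, the problem $\mathsf q''=-2t^2\nabla W(\mathsf q)$, $\mathsf q(0)=y$, $\mathsf q(1)=x$ has a unique solution by the contraction principle. It is smooth in $(t^2,x,y)$ and differs from the segment by $O(t^2)$. Its action is therefore
$$\int_0^1\Big(\frac{|\mathsf q'|^2}{4t}-tW(\mathsf q)\Big)ds=\frac{r^2}{4t}-t\,w(t^2,x,y),\qquad w=w_0(x,y)+t^2w_1(x,y)+O(t^4),$$
with $w$ smooth. Here $w_0$ is the mean of $W$ on $[y,x]$. For $x=y$ we have $\mathsf q=y+t^2s(1-s)\nabla W(y)+O(t^4)$, which gives $w_1(y,y)=|\nabla W(y)|^2/12$.

Fujiwara's theorem \cite{Fu} states that, for small $|t|\neq0$, the kernel of $\e^{-itP/h}$ is
$$U_0(t,x-y)\,\e^{-itw/h}A(t,x,y),\qquad U_0(t,x)=(4\pi iht)^{-d/2}\e^{i|x|^2/(4ht)},$$
where $A-1$ and all its derivatives in $x,y$ are $O(|t|)$, uniformly for $h\leq1$. The constants depend only on bounds for the derivatives of $W$.

Integration of the Schr\"odinger equation along the paths $\mathsf q$ gives $A=A_0+ih\,\mathcal KA$, where
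$$A_0=\exp\Big(t^2\int_0^1s\,\Delta_xw(s^2t^2,\mathsf q(s),y)\,ds\Big),\qquad\mathcal Kf=tA_0\int_0^1\frac{\Delta_xf}{A_0}(st,\mathsf q(s),y)\,ds .$$
By iteration, $A=\tilde A+O(h^d|t|^d)$. The function $\tilde A=\sum_{j<d}(ih\mathcal K)^jA_0$ has bounded derivatives in $(t,x,y)$ and equals $1$ at $t=0$. Thus
\begin{equation}\label{repr}
c_dh^{1-d}e_E(x,y)=\frac1{2\pi}\int U_0(t,x-y)f(t)\,dt+O(h^{d/2}),\qquad f(t)=\hat\rho(t)\,\tilde A\,\e^{it(E-w)/h}.
\end{equation}
The integral is taken in the sense of distributions, that is, as $(2\pi h)^{-d}\int\e^{i(x-y)\cdot\xi/h}\hat f(|\xi|^2/h)\,d\xi$.

\subsection{Dyadic estimates}
Let $\chi\in C_0^\infty(]-2,2[)$ be even and equal to $1$ on $[-1,1]$. Let $e^\tau$ be the contribution to $e_E(x,y)$ obtained by inserting $\chi(t/\tau)-\chi(2t/\tau)$ into \eqref{repr}. We claim that, for $\tau\leq2T$,
\begin{equation}\label{dyad}
|e^\tau|\leq C(h/\tau)^{d/2-1}\min(1,M_\tau^{-1/3}),\qquad hM_\tau=r^2/\tau+\tau(|m|+r)+\tau^3 .
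\end{equation}

Put $t=\tau s$, with $1/2\leq|s|\leq2$. Then $e^\tau$ is $(h/\tau)^{d/2-1}$ times an integral of $\e^{i\Phi/h}$ against an amplitude with bounded derivatives, where
$$\Phi=\alpha_1s^{-1}+\alpha_2s+\alpha_3s^3+O_{C^4}(\tau^5),\qquad\alpha=\big(r^2/(4\tau),\ \tau(E-w_0),\ -\tau^3w_1\big).$$
Euler's identity for $V_0$ shows that
\begin{equation}\label{noncrit}
|E-W(y)|+|\nabla W(y)|\geq c\qquad(E\in\mathcal I,\ y\in2B).
\end{equation}
Hence $r+|E-w_0|+|w_1|\geq c$, and $|\alpha|\geq c\tau^3$. Since $E-w_0=m+O(r)$ and $\tau r\leq r^2/\tau+\tau^3$, it follows that $|\alpha|\approx hM_\tau$. The Wronskian of $s^{-2},1,s^2$ does not vanish. So, for $T$ small,
$$|\Phi'|+|\Phi''|+|\Phi'''|\geq chM_\tau,\qquad\|\Phi\|_{C^4}\leq ChM_\tau .$$
Cut the domain into a bounded number of intervals, on each of which one of these three derivatives is at least $chM_\tau$ in modulus. Van der Corput's lemma, or an integration by parts for the first derivative, gives \eqref{dyad}.

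If $\tau\leq c_0r$ with $c_0$ small, the term $\alpha_1s^{-1}$ dominates. Repeated integration by parts then gives
\begin{equation}\label{nonstat}
|e^\tau|\leq C(h/\tau)^{d/2-1}(\tau h/r^2)^d .
\end{equation}

\subsection{Proof of Proposition \ref{kernel}}
\emph{Proof of (iii).} For fixed $h$ and $r>0$, the contribution of $\chi(t/\tau)$ tends to $0$ with $\tau$, as one sees by integrating by parts in $\xi$. So we may sum the $e^\tau$ over dyadic $\tau$. For $d\geq3$, use \eqref{nonstat} when $\tau\leq c_0r$ and \eqref{dyad} otherwise. The sum is $O((h/r)^{d/2-1})$. For $d=2$, we have $\sum_\tau M_\tau^{-1/3}\leq C(r\sqrt{|m|+r}/h)^{-1/3}$.
\smallskip

\emph{Proof of (ii), and of (i) for $d\geq3$.} Let $x=y+hz$, with $z$ bounded. By \eqref{dyad}, the pieces with $\tau\geq h^{3/4}$ contribute $O(h^{1/8})$ if $d\geq3$. They contribute $O(h^{1/12})$ if $d=2$ and $m\geq c$. With $g(s)=\chi(h^{1/4}s)f(hs)$, the remaining part of $e_E(x,y)$ is
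$$\frac1{2\pi}\int_0^\infty\varsigma^{d/2-1}\,\mathsf j(\sqrt\varsigma\,z)\,\hat g(\varsigma)\,d\varsigma .$$
The function $g(s)-\chi(h^{1/4}s)\e^{ism}$ is supported in $|s|\leq2h^{-1/4}$, and it is $O(h^{3/4})$ with all its derivatives. It therefore contributes $O(h^{1/2})$. What is left is the convolution of $\varsigma_+^{d/2-1}\mathsf j(\sqrt\varsigma z)$ with an approximate identity of width $h^{1/4}$, evaluated at $m$. This function is smooth for $\varsigma>0$, and it is locally H\"older of order $1/2$ on $\R$ if $d\geq3$. Both statements follow.
\smallskip

\emph{Proof of (i) for $d=2$.} Here $U_0(t,0)=(4\pi ih)^{-1}(t-i0)^{-1}$, so
$$e_E(y,y)=\frac1{2\pi i}\int\frac{f(t)}{t-i0}\,dt+O(h^2).$$
The pieces with $\tau\geq h^{1/4}$ contribute $O(h^{1/12})$, because $M_\tau\geq\tau^3/h$. For $|t|\leq2h^{1/4}$, with $w_1=w_1(y,y)$,
$$f(t)=\e^{i(tm-t^3w_1)/h}+O(|t|+|t|^5/h),$$
and the error contributes $O(h^{1/4})$. For the cubic phase we can remove the cutoff again at a cost $O(h^{1/12})$. This is the argument for \eqref{dyad}, since $\tau|m|+\tau^3w_1\geq c\min(\tau,\tau^3)$ by \eqref{noncrit}. Therefore
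$$e_E(y,y)=\frac1{2\pi i}\int\frac{\e^{i(tm-t^3w_1)/h}}{t-i0}\,dt+O(h^{1/12})=\int_\zeta^\infty\Ai(s)\,ds+O(h^{1/12}),$$
where $\zeta=-m(3w_1h^2)^{-1/3}\in[-\infty,\infty]$.

The last integral equals ${\bf 1}_{\zeta<0}+O(|\zeta|^{-3/4})$, and $|\zeta|\geq ch^{-1/60}$ if $|m|\geq\omega$. The successive arches of $\Ai$ have decreasing areas. So the integral is nonnegative, and it is largest at the first zero of $\Ai$. Its value there is $1/3+0.94\ldots<1.28$ \cite[Section 10.4 and Table 10.12]{AS}.
\smallskip

\emph{Proof of (iv).} The spectrum of $(P-E)/h$ lies in $2\mathbb Z$, so
$$\Pi_n=\frac1\pi\int_{\R/\pi\mathbb Z}\e^{-it(P-E)/h}dt .$$
At $t=\pi/2$ the integrand is $(-1)^n$ times the reflection $x\mapsto-x$. Write $1=\hat\rho(t)+\hat\rho(t-\pi/2)+\chi_1(t)$. The first two terms give the main terms in (iv).

On the support of $\chi_1$, Mehler's formula has amplitude $h^{-d/2}$ times a smooth function of $t$, and phase
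$$\Phi=Et+\alpha_1\cot t-\alpha_2\tan t,\qquad\alpha_1=|x-y|^2/4,\quad\alpha_2=|x+y|^2/4 .$$
In the local variable $\upsilon=\tan^2t$ we have $\partial_t\Phi=(E-\alpha_1-\alpha_2)-\alpha_1/\upsilon-\alpha_2\upsilon$. The moduli of the three coefficients add up to at least $E$, and the Wronskian of $1,\upsilon^{-1},\upsilon$ does not vanish. As before, van der Corput's lemma bounds this part by $Ch^{1/3-d/2}\leq Ch^{1/3}h^{1-d}$. \qed

\end{document}
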